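\documentclass[oneside]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\tV}{\widetilde{V}}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{theor}[equation]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{Higher string topology without Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In~\cite{cs}, Chas and Sullivan found a product and a bracket on the
homology of the free loop space $LM$ of a closed oriented manifold $M$.
In~\cite{cj}, Cohen and Jones realized the product on the Thom spectrum
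$LM^{-TM}$.

In~\cite{hu}, Hu replaced the circle by $S^k$, and $M$ by any finite
complex $X$, presented as a subcomplex of a triangulated sphere $S^N$.
The role of $-TM$ is taken by a parametrized spectrum $S(X)$, and that of
$LM^{-TM}$ by a spectrum $Maps(S^k,X)^{S(X)}$. The definitions are
recalled in Section~\ref{dualsec}. Let $\cC_k$ be the unframed little
$k$-disk operad, and let $C_*$ denote normalized singular chains over a
commutative ring $K$. The purpose of this note is to give an elementary
proof of the following result, which for a field $K$ is the main theorem
of~\cite{hu}.

\begin{theor}\label{main}
For every $k\geq 1$ and every such $X$, a natural chain of
quasi-isomorphisms connects
\[ C_*Maps(S^k,X)^{S(X)} \]
with an algebra $R(X)$ over the operad $C_*\cC_{k+1}$. If $K$ is a field,
these maps are chain homotopy equivalences.
\end{theor}

The algebra $R(X)$ depends only on the space $X$, and the comparison maps
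commute with isomorphisms of the oriented simplicial pair $(S^N,X)$.
Homotopy equivalent complexes have quasi-isomorphic algebras
(Proposition~\ref{invariance}), so any finite CW-complex may be used. The
product is the fiberwise multiplication of $k$-fold loops
(Proposition~\ref{restrict}).

The earlier proofs known to me all identify the object in question with
the Hochschild cohomology of a $\cC_k$-algebra, and then apply the higher
Deligne conjecture. Hu makes the identification for $(k+1)$-connected
$X$, and uses the solution of that conjecture in~\cite{hkv}. Ginot,
Tradler and Zeinalian~\cite{gtz} treat $k$-connected Poincar\'e duality
spaces by means of factorization algebras and centralizers.
Klang~\cite{klang} gives a version in spectra for manifolds. A related
structure in the $\infty$-category of spans comes from To\"en's brane
action; see~\cite{pour}.

Here we write the action down instead. Consider operators which take a
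map $D^k\to X$ and change it away from the boundary. They can be composed,
and they can be applied inside any smaller disk. Operators applied in
disjoint disks commute. So a configuration of little $(k+1)$-disks acts
as follows: project the disks to $D^k$, apply one operator in each
projection, and let the last coordinate decide the order. With suspension
coordinates added, the operators are a model of $Maps(S^k,X)^{S(X)}$.
This argument uses no form of the Deligne conjecture, no additivity
theorem for little disks and no $E_\infty$-structure on cochains. It has
no Eilenberg--Moore spectral sequence, and so needs no connectivity
hypothesis.

Two ideas behind it are borrowed. The first is due to Klein~\cite{klein},
who described Thom spectra of this kind over Poincar\'e duality spaces as
endomorphism spectra, and so made them $A_\infty$-rings. The second, the
ordering by height, is Budney's formula for the action of little cubes on
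spaces of long embeddings~\cite[Theorem 5]{budney}. What is added here is
a model of the endomorphisms on which Budney's formula holds strictly.
The underlying $\cC_k$-structure is the analogue for sections of the
fiberwise one of Gruher and Salvatore~\cite{gs}.

In Section~\ref{topsec}, we construct the action. The other two sections
are bookkeeping of a known kind, included with proofs.
Section~\ref{algsec} passes to chains, using diagrams over finite sets
and injections as in~\cite{shipley, rs} and the bar construction
of~\cite{may}. Section~\ref{dualsec} compares our model with Hu's by
Alexander duality; this is a chain version of Klein's norm
equivalence~\cite{dualizing}.
\vspace{2mm}

\noindent\textbf{Remark:} The results of~\cite{hu} on Hochschild
cohomology and Koszul duality are bypassed, not reproved. In particular,
we do not compare our action with the one that~\cite{hkv} provides when
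$X$ is $(k+1)$-connected.

\section{The Story for Spaces}
\label{topsec}

For a finite set $J$, let $S^J=\RR^J\cup\{\infty\}$, and write
$\bn=\{1,\ldots,n\}$. For a Hurewicz fibration $Q\to Y$, put
\[ \Sigma^J_YQ=(\RR^J\times Q)\amalg(\{\infty\}\times Y). \]
We give this set the coarsest topology in which the projections to $S^J$
and to $Y$, and the projection of the open subset $\RR^J\times Q$ to $Q$,
are continuous. A section of $\Sigma_Y^JQ\to Y$ is then a pair $(v,g)$,
where $v:Y\to S^J$ is a map and $g$ is a section of $Q$ over the open set
$\{v\neq\infty\}$. Let $\Gamma_J(Y;Q)$ be the space of such pairs, based
at $v\equiv\infty$. We use it only through its singular complex, whose
$p$-simplices are the families continuous on $\Delta^p\times Y$, and
continuity is always tested on such families. There are suspension maps
\[ S^{J'}\wedge\Gamma_J(Y;Q)\to\Gamma_{J'\amalg J}(Y;Q),\qquad
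w\wedge(v,g)\mapsto((w,v),g). \]
Here and below, a tuple is read as $\infty$ if one of its entries is
$\infty$.

The map $\Sigma^J_YQ\to Y$ is again a Hurewicz fibration: to lift a
homotopy, keep $v$ fixed and lift to $Q$ over $\{v\neq\infty\}$. Hence the
lifting theorems of~\cite{strom} give the usual property of section
spaces:
\begin{equation}\label{res}
\parbox{0.85\textwidth}{For a closed cofibration $Y'\subset Y$, the
restriction $\Gamma_J(Y;Q)\to\Gamma_J(Y';Q)$ is a Serre fibration. It is
a weak equivalence if $Y'\subset Y$ is a homotopy equivalence.}
\end{equation}
Both hypotheses hold for a closed strong deformation retract of a
metrizable space. Also, a fiber homotopy equivalence $Q\to Q'$ induces an
equivalence of section spaces, by composition with $g$.

Now let
\[ P=Maps(D^k,X),\qquad
Q=\{(f,f')\in P\times P \mid f=f' \text{ on } S^{k-1}\}. \]
The first projection $Q\to P$ is a Hurewicz fibration, being a pullback
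of $P\to Maps(S^{k-1},X)$. Define the space of \emph{operators} by
\[ A(J)=\Gamma_J(P;Q). \]
Thus an operator $a=(v,g)$ assigns to each $f:D^k\to X$ a point
$v(f)\in S^J$ and, if $v(f)\neq\infty$, a new map $g(f):D^k\to X$ with
the same boundary values as $f$.

\begin{theor}\label{action}
There are maps
\[ \theta:\cC_{k+1}(r)_+\wedge A(J_1)\wedge\cdots\wedge A(J_r)\to
A(J_1\amalg\cdots\amalg J_r),\qquad r\geq0, \]
which satisfy the unit, equivariance and associativity axioms of an
operad action. They are natural for bijections of the $J_i$ and commute
with suspension in each variable.
\end{theor}

\begin{proof}
We identify disjoint unions under their canonical associativity and
symmetry bijections. For $a=(v,g)\in A(J)$ and $a'=(v',g')\in A(J')$,
define $aa'\in A(J\amalg J')$ by
\[ f\mapsto\Big(\big(v(g'(f)),\,v'(f)\big),\ g(g'(f))\Big). \]
The sphere coordinate is clearly continuous where $v'\neq\infty$. It is
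continuous at the other points because its norm is at least $|v'|$. This
product is associative, with unit $1=(0,\mathrm{id})\in A(\emptyset)$.

For a little disk $d:D^k\to D^k$, define $d_*a\in A(J)$ by applying $a$
inside $d$. That is, $d_*a$ sends $f$ to the point $v(fd)$ and to the map
which is $g(fd)\,d^{-1}$ on the image of $d$ and is $f$ outside the
interior of that image. The two formulas agree on $d(S^{k-1})$, so the
result is jointly continuous in $d$, $a$ and $f$ by pasting. From the
definitions,
\begin{equation}\label{functor}
d_*(aa')=(d_*a)(d_*a'),\quad d_*1=1,\quad (dd')_*=d_*d'_*,\quad
\mathrm{id}_*=\mathrm{id}.
\end{equation}
Say that two little disks \emph{overlap} if their interiors meet. Then
\begin{equation}\label{commute}
(d_*a)(d'_*a')=(d'_*a')(d_*a)\quad
\text{if $d$ and $d'$ do not overlap.}
\end{equation}
Indeed, $d'_*a'$ does not change $fd$, and $d_*a$ does not change $fd'$.
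So in either order the $J$-coordinate is $v(fd)$, the $J'$-coordinate is
$v'(fd')$, and the same two replacements are made in $f$.

A little $(k+1)$-disk is a map $c(x)=z+\lambda x$. Write
$z=(\bar z,h)\in\RR^k\times\RR$. We call $h=h(c)$ the \emph{height} of
$c$, and the little $k$-disk $\bar c(x)=\bar z+\lambda x$ its
\emph{shadow}. Taking shadows preserves composition. Two shadows overlap
exactly when some vertical line meets the interiors of both disks.

\begin{lemma}\label{height}
Let $c,c'$ be little $(k+1)$-disks which do not overlap, and let $y,y'$
be interior points of $c,c'$ on one vertical line, with $y$ below $y'$.
Then $h(c)<h(c')$.
\end{lemma}

Given Lemma~\ref{height}, we define
\begin{equation}\label{formula}
\theta(c_1,\ldots,c_r;a_1,\ldots,a_r)=
\big((\bar c_{\pi(1)})_*a_{\pi(1)}\big)\cdots
\big((\bar c_{\pi(r)})_*a_{\pi(r)}\big),
\end{equation}
where $\pi$ is any permutation with
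$h(c_{\pi(1)})\leq\cdots\leq h(c_{\pi(r)})$. By the lemma, the shadows of
two disks of equal height do not overlap. So by~(\ref{commute}) the
product is independent of $\pi$. It is continuous on the closed set where
a given $\pi$ is allowed, and hence everywhere. It is the basepoint if
some $a_i$ is. The unit axiom, naturality and compatibility with
suspension are immediate. Equivariance holds because the formula does not
use the numbering of the disks.

For associativity, insert configurations $(c_{ij})_j$ into the disks
$c_i$. By~(\ref{functor}), both sides of the axiom are products of the
same factors $(\overline{c_ic_{ij}})_*a_{ij}$. On one side they are
ordered by $h(c_ic_{ij})$. On the other they are grouped by $i$, with the
groups ordered by $h(c_i)$ and each group ordered by $h(c_{ij})$.
Consider two factors $(i,j)$ and $(i',j')$ whose shadows overlap. By the
lemma, $c_ic_{ij}$ and $c_{i'}c_{i'j'}$ have different heights. If
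$i=i'$, the factors come in the same order on both sides, since $c_i$ is
increasing in the last coordinate. If $i\neq i'$, choose interior points
$y,y'$ of these two disks on a vertical line. They are also interior
points of $c_i$ and $c_{i'}$, so by the lemma both orders are that of $y$
and $y'$. Thus the two orders differ only on pairs of factors which
commute, and the products are equal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{height}]
Let $z,z'$ be the centers and $\lambda,\lambda'$ the radii. The vectors
$y'-y$ and $z'-z$ differ by a vector of length less than
$\lambda+\lambda'\leq|z'-z|$, so their inner product is positive. Since
$y'-y$ points vertically upward, this says that $h(c')-h(c)>0$.
\end{proof}

Write $S^k=D^k/S^{k-1}$ and $E=Maps(S^k,X)$. Over the constant maps
$X\subset P$, the fibration $Q$ restricts to the evaluation fibration
$E\to X$, with fibers $\Omega^k_xX$.

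\begin{prop}\label{restrict}
Restriction to constant maps is a weak equivalence
\[ A(J)\to\Gamma_J(X;E) \]
commuting with suspension. For $c$ in the suboperad
$\cC_k\subset\cC_{k+1}$ of configurations of height $0$, it takes
$\theta(c;a_1,\ldots,a_r)$ to the section
\[ x\mapsto\Big(\big(v_1(x),\ldots,v_r(x)\big),\
c\big(g_1(x),\ldots,g_r(x)\big)\Big), \]
where $a_i=(v_i,g_i)$ and $c$ acts on $\Omega^k_xX$ in the usual way.
\end{prop}

\begin{proof}
Contracting $D^k$ shows that $X$ is a closed strong deformation retract
of the metrizable space $P$, so~(\ref{res}) applies. If $c\in\cC_k(r)$,
no two shadows overlap. Hence, when~(\ref{formula}) is applied to the
constant map at $x$, every $a_i$ receives that same constant map.
\end{proof}

\noindent\textbf{Remark:} The extra dimension already matters for $k=1$
and $X=S^1$. Let $a\in A(\mathbf 1)$ be $f\mapsto(f(0),f)$, and let
$b\in A(\emptyset)$ multiply $f$ pointwise by a loop of degree one at the
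identity. Move the disk carrying $a$ once around the disk carrying $b$,
and apply~(\ref{formula}) to a constant map. The new map does not vary.
The sphere coordinate stands still on the half of the circuit where $a$
acts first, and winds once on the other half. So the Browder bracket of
$a$ and $b$ is nonzero, and it remains so after suspension.

\section{The Story for Chains}
\label{algsec}

Let $\cI$ be the category of finite sets and injections; sums and
colimits over $\cI$ are taken over the objects $\bn$. For a functor $V$
on $\cI$, write $V_\infty=\colim_nV(\bn)$, the colimit along the standard
inclusions. Put $\cO=C_*\cC_{k+1}$. By an \emph{$\cI$-algebra} we mean a
functor $V$ from $\cI$ to chain complexes, with natural maps
\[ \cO(r)\otimes V(J_1)\otimes\cdots\otimes V(J_r)\to
V(J_1\amalg\cdots\amalg J_r) \]
satisfying the axioms of an operad action. Since tensor products commute
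with colimits in each variable, $\colim_{\cI}V$ is then an $\cO$-algebra.

Write $\rC_*$ for chains relative to the basepoint, and $[n]$ for the
shift up by $n$. Our example is
\begin{equation}\label{example}
V(J)=Hom\big(K[1]^{\otimes J},\,\rC_*A(J)\big),\qquad\text{so that}\quad
V(\bn)\cong\rC_*A(\bn)[-n].
\end{equation}
The standard fundamental cycle of $S^1$ and the shuffle product give maps
$K[1]^{\otimes J'}\to\rC_*S^{J'}$. An injection with complement $J'$ acts
on $V$ through this map and suspension. The shuffle product is
associative, commutative and unital, so Theorem~\ref{action} makes $V$ an
$\cI$-algebra. Moreover, even permutations act trivially on $H_*V(\bn)$.
This is because they fix $K[1]^{\otimes\bn}$, and their action on
$A(\bn)$ extends to the connected group $SO(n)$, acting on the sphere
coordinate.

\begin{prop}\label{rigid}
Let $V$ be an $\cI$-algebra such that even permutations act trivially on
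each $H_*V(\bn)$. There is a natural map of $\cI$-algebras $\tV\to V$ for
which both maps
\[ V_\infty\leftarrow\tV_\infty\to\colim_{\cI}\tV \]
are quasi-isomorphisms.
\end{prop}

We define $R(X)=\colim_{\cI}\tV$, with $V$ as in~(\ref{example}).

\begin{proof}
The free $\cI$-algebra on a sequence of complexes $W=(W_n)$ is
\[ FW(J)=\bigoplus_{r\geq0}\cO(r)\otimes_{\Sigma_r}
\bigoplus_{n_1,\ldots,n_r}
K[\cI(\bn_1\amalg\cdots\amalg\bn_r,J)]\otimes
W_{n_1}\otimes\cdots\otimes W_{n_r}. \]
Let $\tV$ be the total complex, formed with direct sums, of the bar
resolution $p\mapsto F^{p+1}V$. The shuffle product makes $\tV$ an
$\cI$-algebra. The extra degeneracy shows that each $\tV(\bn)\to V(\bn)$
is a quasi-isomorphism, and hence so is $\tV_\infty\to V_\infty$.

For a functor $G$ from $\cI$ to complexes, let $\hocolim G$ be the total
complex of
\[ p\mapsto\bigoplus_{\bn_0\to\cdots\to\bn_p}G(\bn_0). \]
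This is an exact functor of $G$. If $G=K[\cI(\bn,-)]\otimes Z$ for a
complex $Z$, then $\hocolim G\to\colim_{\cI}G=Z$ is a quasi-isomorphism,
because the category of objects under $\bn$ has an initial object. Now
filter $\tV$ by bar degree, and filter each quotient $FW$ by the degree
in $\cO(r)$. As $\cO(r)$ is degreewise free over $K[\Sigma_r]$, the
resulting quotients are sums of such functors $G$. The filtrations are
increasing, bounded below and exhaustive, and they split when
differentials are ignored. By the five lemma and passage to the union,
\[ H_*(\hocolim\tV)\cong H_*(\colim_{\cI}\tV). \]
The left side is computed by the next lemma, a linear form of
B\"okstedt's approximation lemma (compare~\cite{shipley}).

\begin{lemma}\label{approx}
Let $M$ be a functor from $\cI$ to $K$-modules on which even permutations
act trivially. Then $M_\infty\to H_0(\hocolim M)$ is an isomorphism, and
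$H_p(\hocolim M)=0$ for $p>0$.
\end{lemma}

Given the lemma, filter $\hocolim\tV$ by $p$. This filtration is bounded
below and exhaustive, so its spectral sequence converges. The term
$E^2_{p,q}=H_p(\hocolim H_q\tV)$ is $H_q(\tV_\infty)$ for $p=0$ and
vanishes otherwise. So the edge map
$H_*(\tV_\infty)\to H_*(\hocolim\tV)$ is an isomorphism. Its composite
with the isomorphism above is the map in the statement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{approx}]
First suppose $M_\infty=0$. A cycle in $\hocolim M$ involves finitely
many elements $x\in M(\bn_0)$. For large $m$, all of them are killed by
the inclusions $\eta:\bn_0\to\bn_0\amalg\bm$. The natural transformation
$\eta$ gives a chain homotopy from the identity to the map
\[ (\bn_0\to\cdots\to\bn_p;\,x)\mapsto
(\bn_0\amalg\bm\to\cdots\to\bn_p\amalg\bm;\,\eta_*x). \]
This map kills the cycle, which is therefore a boundary.

In general, any two injections $\bm\to\bn$ differ by an even permutation
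after inclusion in $\bn\amalg\mathbf 2$. So the maps $M(\bn)\to M_\infty$
form a natural transformation to a constant functor. The first case
applies to its kernel and cokernel. The lemma holds for constant functors
since $\cI$ has an initial object, and so it holds for $M$.
\end{proof}

\section{A Duality for Section Spaces}
\label{dualsec}

We recall the construction of~\cite[Section 2]{hu}. The letters $s,t$
denote closed simplices of $X$, and $st(s)$ is the open star of $s$ in
$X$. Let $U=S^N\setminus X$, and let $D(s)$ be the mapping cone of
$U\subset U\cup st(s)$, based at the cone point. For $s\subset t$ we have
$D(t)\subset D(s)$. The space over $X$ which defines $S(X)$ is glued from
the products $D(s)\times s$ by identifying the two images of
$D(t)\times s$ whenever $s\subset t$. Pull it back to $E$ and collapse
the section of basepoints. Writing $E_Y$ for the part of $E$ over
$Y\subset X$, we obtain
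\[ T=\Big(\bigvee_sD(s)\wedge(E_s)_+\Big)\Big/\sim, \]
where the two images of $D(t)\wedge(E_s)_+$ are identified for
$s\subset t$. (These constructions are made in compactly generated
spaces.) As for the stable normal bundle of a manifold, one desuspends
$N$ times. Thus
\[ C_*Maps(S^k,X)^{S(X)}=\rC_*T[-N]. \]
For a subcomplex $Y\subset X$, abbreviate $\Gamma_{\bn}(Y;E)$ to
$\Gamma_n(Y)$.

\begin{theor}\label{duality}
A natural chain of quasi-isomorphisms connects $\rC_*T[-N]$ with
$\colim_n\rC_*\Gamma_n(X)[-n]$.
\end{theor}

\begin{proof}
We compare both sides with the simplicial cochains of $X$ with
coefficients in the chains of the fibers. Let $C^*_\Delta$ denote
oriented simplicial cochains, with the generator $t^*$ in degree
$-\dim t$. For a space $Z$, let $\Sigma^n_*Z$ be the construction of
Section~\ref{topsec} over a point. The bijection
$S^n\wedge Z_+\to\Sigma^n_*Z$ is a homotopy equivalence; an inverse is
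induced by the radial map $S^n\to S^n$ which collapses the complement of
the open unit ball. Define a subcomplex of
$C^*_\Delta(X)\otimes\rC_*(\Sigma^n_*E)[-n]$ by
\[ L_n(X)=\bigoplus_t\,t^*\otimes\rC_*(\Sigma^n_*E_t)[-n]. \]
In particular, $L_0(X)=\bigoplus_tt^*\otimes C_*E_t$. Suspension gives
maps $L_n(X)\to L_{n+1}(X)$, and filtering by $\dim t$ shows that they
are quasi-isomorphisms. So the theorem follows from the next two lemmas.
\end{proof}

\begin{lemma}\label{evaluate}
Evaluation induces a quasi-isomorphism
\[ \colim_n\rC_*\Gamma_n(X)[-n]\to\colim_nL_n(X). \]
\end{lemma}

\begin{lemma}\label{blocks}
There is a natural quasi-isomorphism $\psi:L_0(X)\to\rC_*T[-N]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{evaluate}]
Regard an oriented simplex $t$ as a singular chain by barycentric
subdivision. Evaluation of sections maps $\Gamma_n(X)\wedge t_+$ to
$\Sigma^n_*E_t$. Sending a chain $\gamma$ to the cochain whose value on
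$t$ is the image of $\gamma\times t$ defines chain maps
\[ \epsilon_n:\rC_*\Gamma_n(X)[-n]\to L_n(X), \]
compatible with suspension and with restriction to subcomplexes.

We argue by induction on the number of simplices, for an arbitrary
Hurewicz fibration $E\to X$. The empty case is trivial. Let $Y$ be
obtained from $X$ by removing the interior of a maximal simplex $s$, of
dimension $d$. By~(\ref{res}), there is a fiber sequence
\[ \Phi_n\to\Gamma_n(X)\to\Gamma_n(Y), \]
where $\Phi_n$ consists of the sections over $s$ which are trivial on
$\partial s$. There is also an exact sequence
\[ 0\to s^*\otimes\rC_*(\Sigma^n_*E_s)[-n]\to L_n(X)\to L_n(Y)\to0, \]
and $\epsilon_n$ maps the shifted chain sequence of the pair
$(\Gamma_n(X),\Phi_n)$ to it.

Choose a fiber homotopy equivalence $s\times Z\to E_s$. It identifies
$\Phi_n$, up to equivalence, with $\Omega^d\Sigma^n_*Z$. The map on the
left terms becomes, up to sign, the homology suspension
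\[ \widetilde H_i(\Omega^d\Sigma^n_*Z)\to
\widetilde H_{i+d}(\Sigma^n_*Z). \]
Put $b=n-\dim X$ and assume $b\geq2$. Since $\Sigma^n_*Z$ is
$(n-1)$-connected, this map is an isomorphism for $i<2b-1$. Also $\Phi_n$
is $(b-1)$-connected, and so is $\Gamma_n(Y)$, by the fiber sequences for
the remaining simplices. The Serre spectral sequence therefore gives
$H_i(\Gamma_n(X),\Phi_n)\cong\widetilde H_i\Gamma_n(Y)$ for $i<2b-1$.
For each fixed value of $i-n$, this inequality holds when $n$ is large.
So in the colimit the map on the left terms is a quasi-isomorphism, and
the map on the right terms is one by induction. The five lemma finishes
the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{blocks}]
We use Alexander duality in its classical
form~\cite[\S\S64, 65, 70]{munkres}. The dual block of an oriented simplex
$t$ is an $(N-\dim t)$-chain of the barycentric subdivision of $S^N$,
lying in the open star of $t$ in $S^N$. For subcomplexes $Y\subset X$,
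sending $t^*$ to its dual block, suitably signed, is a quasi-isomorphism
\[ C^*_\Delta(X,Y)\to C_*(S^N\setminus Y,\,S^N\setminus X)[-N]. \]
For $t$ in $X$, cone off the part of the boundary of its dual block which
comes from simplices outside $X$; this part lies in $U$. We obtain a
chain $\hat t\in\rC_*D(t)$. Taking $Y=X\setminus st(s)$, we see that
$t^*\mapsto\hat t$, for $t\supset s$, is a quasi-isomorphism
\begin{equation}\label{alexander}
C^*_\Delta(X,X\setminus st(s))\to\rC_*D(s)[-N].
\end{equation}
Define $\psi(t^*\otimes e)=\hat t\times e$. The identifications made in
$T$ ensure that this is a chain map.

Let $X^d$ be the $d$-skeleton and $T^d$ the part of $T$ over it. Thus
$T^d$ is obtained from $T^{d-1}$ by attaching $D(s)\wedge(E_s)_+$ along
$D(s)\wedge(E_{\partial s})_+$ for each $d$-simplex $s$. The subcomplex
\[ L^d=\bigoplus_t\,t^*\otimes C_*(E_{t\cap X^d})\subset L_0(X) \]
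is carried by $\psi$ into $\rC_*T^d[-N]$. We have a commutative square
\[
\begin{array}{ccc}
\displaystyle\bigoplus_{\dim s=d}C^*_\Delta(X,X\setminus st(s))\otimes
C_*(E_s,E_{\partial s})&\longrightarrow&L^d/L^{d-1}\\
\big\downarrow&&\big\downarrow{\scriptstyle\psi}\\[2mm]
\displaystyle\bigoplus_{\dim s=d}\rC_*D(s)[-N]\otimes
C_*(E_s,E_{\partial s})&\longrightarrow&C_*(T^d,T^{d-1})[-N].
\end{array}
\]
The preimage of a closed cofibration under a Hurewicz fibration is a
closed cofibration~\cite[II, Theorem 12]{strom}, so excision applies to
the inclusions $E_{\partial s}\subset E_s$. The top map is a
quasi-isomorphism: filter by $\dim t$ and use excision in the coefficient
of each $t^*$. The bottom map is one by excision and the
Eilenberg--Zilber theorem. The left map is one because it is obtained by
tensoring~(\ref{alexander}) with nonnegatively graded complexes of free
modules. Hence the right map is a quasi-isomorphism, and the lemma
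follows by induction on $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{rigid}, Proposition~\ref{restrict} and
Theorem~\ref{duality} give, in this order,
\[ R(X)\simeq\colim_n\rC_*A(\bn)[-n]\simeq
\colim_n\rC_*\Gamma_n(X)[-n]\simeq C_*Maps(S^k,X)^{S(X)}. \]
The maps depend only on the oriented simplicial pair $(S^N,X)$. Over a
field, every quasi-isomorphism is a chain homotopy equivalence.
\end{proof}

Finally, we check that the algebra depends only on the homotopy type.

\begin{prop}\label{invariance}
A homotopy equivalence $X\to X'$ of finite complexes determines a chain
of quasi-isomorphisms of $C_*\cC_{k+1}$-algebras between $R(X)$ and
$R(X')$.
\end{prop}

\begin{proof}
The definitions of $A$ and $R$ make sense for all compact metrizable
spaces. Using the mapping cylinder, we may therefore assume that $X$ is a
closed strong deformation retract of such a space $X'$. Let $P',Q',A'$
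refer to $X'$. Let $A''(J)$ be the pullback of
\[ A'(J)=\Gamma_J(P';Q')\to\Gamma_J(P;Q')\leftarrow\Gamma_J(P;Q)=A(J). \]
The first map is a trivial fibration by~(\ref{res}). The inclusions of
$Q$ and of $Q'|_P$ in $Q'$ are homotopy equivalences. So $Q\to Q'|_P$ is
a homotopy equivalence between fibrations over $P$, hence a fiber
homotopy equivalence, and the second map is an equivalence too. It
follows that both projections $A'(J)\leftarrow A''(J)\to A(J)$ are weak
equivalences.

Now $A''(J)$ consists of the operators $(v,g)$ in $A'(J)$ for which $g$
carries $P$ into $P$ where it is defined. This condition is preserved by
products, by the maps $d_*$, by suspension and by orthogonal maps of the
sphere coordinate, and both projections respect these operations. Thus
(\ref{formula}) and~(\ref{example}) apply to $A''$, and
Proposition~\ref{rigid} gives the result.
\end{proof}

\end{document}
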